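\documentclass[11pt,a4paper]{article}
\usepackage[body={16.5cm,25cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\nn}{\mathsf{n}}

\title{Construction of stochastic $R$-matrices for finite abelian $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a stochastic solution of the Yang--Baxter equation for every finite abelian $p$-group $M$, and more generally for every finite module over a discrete valuation ring. Its spins are the submodules of $M$. It depends on two complex weights and a spectral parameter, and it is a product of two triangular matrices with factorized entries. When $M$ is a vector space it reduces to the stochastic $R$-matrix for symmetric tensor representations of $U_q(\widehat{sl_n})$. We obtain commuting Markov operators and show that domain wall boundary conditions produce the entire Hall--Littlewood process. For $t$ the inverse of a prime power, this answers a question of Borodin, Bufetov and Wheeler.
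\end{abstract}

\section{Introduction}

Many solvable Markov processes in one dimension come from an $R$-matrix whose entries are transition probabilities. The stochastic six-vertex model \cite{BCG}, its higher spin versions \cite{Man,CP} and the $q$-Hahn chipping model \cite{Pov} are all contained in the $R$-matrix for symmetric tensor representations of $U_q(\widehat{sl_n})$. This $R$-matrix was brought to a stochastic form in \cite{KMMO}, and Bosnjak and Mangazeev \cite{BM} wrote it as a product of two triangular matrices with factorized entries. It is the basis of the theory of coloured vertex models \cite{BW}. With other Lie algebras in mind, the paper \cite{BM} ends by asking for stochastic models outside this family and for a similar factorization.

There is independent evidence that the family is part of a larger one. Borodin, Bufetov and Wheeler \cite{BBW} proved that the height function of the stochastic six-vertex model is distributed as the first column of a Hall--Littlewood process. They asked whether the extension of the model formed by the further columns can be described by solutions of the Yang--Baxter equation. These columns have since become a basic tool, see for example \cite{AB,ACH}. Markov fields of partitions with the right laws along paths were found in \cite{BuM,BuP}. Their local rules couple the two sides of a Cauchy identity or of a Yang--Baxter equation. To our knowledge these rules are not known to satisfy the Yang--Baxter equation themselves.

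In this paper we construct such a larger family of $R$-matrices. They are of face type, and their spins are the subgroups of an arbitrary finite abelian $p$-group $M$. The entries are given by the finite sum \eqref{Rexplicit}, in which a group enters only through its order and its number of generators. The case $pM=0$ reproduces the formula of \cite{BM} for all $n$ at once, with $q^2=p$. For $M=(\Z/p^N)^D$ the model has $N$ interacting layers, of which the coloured vertex model is the first. With domain wall boundary conditions these layers give the first $N$ columns of the Hall--Littlewood process with $t=1/p$. All prime powers are treated in the same way.

Our method is to realize the weights by random sublattices of a free module and then continue in their ranks. Over a finite field this is the classical geometry behind Hecke and $q$-Schur algebras \cite{BLM}, whose relation to particle systems is explained in \cite{Buf}. We divide the $R$-matrix into two factors which permute different parameters, an idea taken from \cite{DM}. For integer weights the $R$-matrix turns out to be a reduction of the $p$-adic cosine transform, which is a known intertwining operator \cite{AlB,GS}. The new points are that this operator acts locally on chains of submodules, that it factorizes, and that it extends to complex weights. Hall--Littlewood processes with special parameters were obtained from Haar distributed $p$-adic matrices by Van Peski \cite{VP}. A Yang--Baxter operator of a different kind, based on the $p$-adic star-triangle relation, is studied in \cite{GK}.

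Section 2 introduces the local weights. In Section 3 we build the $R$-matrix and prove the Yang--Baxter equation (Theorem \ref{T1}). Section 4 gives an integral formula and positivity for integer weights (Theorem \ref{T2}). In Section 5 we consider reductions and compare them with known $R$-matrices. Section 6 is devoted to commuting Markov operators (Theorem \ref{T3}) and Section 7 to the Hall--Littlewood process (Theorem \ref{T4}). Section 8 lists what remains open, and Appendix A collects the formulas from \cite{Mac} that we use.

\section{The local weights}

Let $\OO$ be a complete discrete valuation ring with uniformizer $\pi$ and with a finite residue field of order $1/t$. The main example is $\OO=\Z_p$, where $t=1/p$ and finite $\OO$-modules are finite abelian $p$-groups. For a finite module $Z$ we denote its length by $|Z|$, so that $Z$ has $t^{-|Z|}$ elements. We write $d(Z)=\dim Z/\pi Z$ for the minimal number of generators. This number does not increase when we pass to a submodule or a quotient. Throughout the paper
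\begin{equation}
(x)_d=(x;t^{-1})_d=\prod_{i=0}^{d-1}(1-xt^{-i}).
\end{equation}

We need two elementary facts. A map $\OO^k\to Z$ is onto if and only if it is onto modulo $\pi$. Therefore
\begin{equation}\label{count}
\#\{\text{surjections }\OO^k\to Z\}=t^{-k|Z|}\,(t^k)_{d(Z)}.
\end{equation}
Secondly, $\GL_k(\OO)$ acts transitively on the surjections from $\OO^k$ to any finitely generated module. Indeed, preimages of a fixed minimal set of generators are independent modulo $\pi$. They extend to a basis, and the remaining basis vectors can be corrected so that they map to zero.

For three modules $o\subset u\subset m$ with $m/o$ finite, define
\begin{equation}\label{K}
K_{b,a}(o,u,m)=b^{\,|m/u|}\;\frac{(b)_{d(u/o)}\,(a)_{d(m/u)}}{(ab)_{d(m/o)}},
\end{equation}
and put $K_{b,a}(o,u,m)=0$ if one of the inclusions fails. This is a rational function of $a$ and $b$. It has the following meaning at the points $a=t^\alpha$, $b=t^\beta$ with $\alpha,\beta\in\Z_{\ge0}$.

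Let $\varphi:V\to Z$ be a surjection from a free module of rank $\alpha+\beta$ over $\OO$, or over a quotient $\OO/\pi^N$. Let $V'$ be a uniformly random direct summand of $V$ of rank $\beta$. Then
\begin{equation}\label{Radon}
\mathrm{Prob}\bigl(\varphi(V')=u\bigr)=K_{t^\beta,\,t^\alpha}(0,u,Z).
\end{equation}
To see this, use transitivity to fix $V'$ and take $\varphi$ uniformly random instead. By \eqref{count} there are $t^{-\beta|u|}(t^\beta)_{d(u)}$ ways to map $V'$ onto $u$. There are $t^{-\alpha|Z|}(t^\alpha)_{d(Z/u)}$ ways to map a complement of $V'$ to $Z$ so that it covers $Z/u$. Dividing the product by the number of all surjections gives \eqref{Radon}.

A rational identity in $a,b,\dots$ holds identically if it holds whenever these variables are sufficiently high powers of $t$. We use this principle several times. Applied to \eqref{Radon} it gives the sum rule
\begin{equation}\label{sum}
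\sum_u K_{b,a}(o,u,m)=1.
\end{equation}
A finite module is isomorphic to its Pontryagin dual, and duality exchanges submodules with quotients. So \eqref{sum} can also be written as
\begin{equation}\label{dualsum}
\sum_{o\subset u\subset m} b^{\,|u/o|}\,(a)_{d(u/o)}\,(b)_{d(m/u)}=(ab)_{d(m/o)}.
\end{equation}
Substituting \eqref{K} we find the associativity relation
\begin{equation}\label{assoc}
K_{cb,a}(u_0,u_2,u_3)\,K_{c,b}(u_0,u_1,u_2)=K_{c,ba}(u_0,u_1,u_3)\,K_{b,a}(u_1,u_2,u_3).
\end{equation}
Sum it over $u_2$ or over $u_1$ with the help of \eqref{sum}, and then specialize the parameters. Since $K_{b,1}(o,u,m)=\delta_{u,m}$ and $K_{1,a}(o,u,m)=\delta_{u,o}$, we get two inversion relations
\begin{equation}\label{inv}
\sum_{r}K_{b,a}(o,r,m)\,K_{ab,1/a}(o,u,r)=\delta_{u,m},\qquad
\sum_{r}K_{b,a}(o,r,m)\,K_{1/b,ab}(r,u,m)=\delta_{u,o}.
\end{equation}

\section{The $R$-matrix and its factorization}

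In this section we prove one quadratic identity for the weights \eqref{K} and derive the Yang--Baxter equation from it. The identity states that for any $u,v$ between $o$ and $m$
\begin{equation}\label{square}
\sum_{r}K_{b,a}(o,r,u)\,K_{c,ab}(r,v,m)=\sum_{w}K_{c,b}(u,w,m)\,K_{bc,a}(o,v,w).
\end{equation}
On the left $u$ is lowered to $r$ and then raised to $v$. On the right it is raised to $w$ and then lowered.

We may assume that $o=0$ and that $a=t^\alpha$, $b=t^\beta$, $c=t^\gamma$ with integers $\alpha,\beta,\gamma\ge d(m)$. Choose $N\geq1$ with $\pi^Nm=0$ and work over the finite ring $\OO/\pi^N$. Over this ring every free submodule of a free module is a direct summand. Take a free module $V$ of rank $\alpha+2\beta+\gamma$, a free submodule $U$ of rank $\alpha+\beta$, and a surjection $\varphi:V\to m$ with $\varphi(U)=u$. We produce a random free submodule $U'$ of rank $\beta+\gamma$ in two ways, all choices being uniform.
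\begin{itemize}
\item[(I)] Choose a free $A\subset U$ of rank $\beta$, and then choose $U'\supset A$.
\item[(II)] Choose a free $B\supset U$ of rank $\alpha+\beta+\gamma$, and then choose $U'\subset B$.
\end{itemize}
Apply \eqref{Radon} first to $U\to u$ and then to $V/A\to m/\varphi(A)$. This shows that in case (I) the probability of $\varphi(U')=v$ is the left side of \eqref{square}. Applying it to $V/U\to m/u$ and to $B\to\varphi(B)$, we get the right side in case (II). It remains to prove that $U'$ has the same law in both cases.

For a given $U'$ consider the natural map $\psi:U\to V/U'$. It acts between free modules of the same rank $\alpha+\beta$. In case (I) the probability of $U'$ is proportional to the number of $A\subset U\cap U'$. This is the number of free submodules of rank $\beta$ in $\ker\psi$. In case (II) it is proportional to the number of $B\supset U+U'$. Passing to the annihilator of $B/U'$ in $(V/U')^*$, this is the number of free submodules of rank $\beta$ in the kernel of the transposed map $\psi^*$. By the Smith normal form, a square matrix over $\OO/\pi^N$ and its transpose have isomorphic kernels. The two laws are thus proportional and hence equal. This proves \eqref{square}.

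We take the common value in \eqref{square} as the $R$-matrix. Explicitly,
\begin{equation}\label{Rexplicit}
R(u,v\,|\,o,m)=\frac{c^{\,|m/v|}\,(ab)_{d(m/v)}}{(ab)_{d(u/o)}}
\sum_{o\subset r\subset u\cap v} b^{\,|u/r|}\;
\frac{(b)_{d(r/o)}\,(a)_{d(u/r)}\,(c)_{d(v/r)}}{(abc)_{d(m/r)}}.
\end{equation}
The denominators on the left of \eqref{square} involve only $ab$ and $abc$, and those on the right only $bc$ and $abc$. Therefore $(abc)_{d(m/o)}R$ is a polynomial in $a,b,c$.

Now fix a finite module $M$. A configuration is a chain of submodules $u_0\subset u_1\subset\dots\subset u_L$ of $M$, and site $k$ carries the quotient $u_k/u_{k-1}$. To this site we attach a pair of parameters $p_k=(x_k,y_k)$, and we call $\nu_k=x_k/y_k$ its weight. For $p=(x,y)$ and $p'=(x',y')$ let $R_k(p,p')$ be the matrix which changes only $u_k$ and has entries $R(u_k,u_k'\,|\,u_{k-1},u_{k+1})$ with
\begin{equation}\label{abc}
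a=x/x',\qquad b=x'/y,\qquad c=y/y'.
\end{equation}
So $ab$ and $bc$ are the weights of the two sites, and $b$ is the spectral parameter. Rows label initial configurations, so a product of matrices is read from left to right.

It is convenient to regard the list of parameters as a part of the state. Define two moves:
\begin{itemize}
\item[$F_k$:] replace $u_k$ by $u_k'$ with weight $K_{x_{k+1}/y_k,\;x_k/x_{k+1}}(u_{k-1},u_k',u_k)$, then exchange $x_k$ and $x_{k+1}$;
\item[$E_k$:] replace $u_k$ by $u_k'$ with weight $K_{y_k/y_{k+1},\;x_{k+1}/y_k}(u_k,u_k',u_{k+1})$, then exchange $y_k$ and $y_{k+1}$.
\end{itemize}
Both are triangular with respect to inclusion. Relation \eqref{square} says that
\begin{equation}\label{factor}
F_kE_k=E_kF_k,
\end{equation}
and this product is $R_k(p_k,p_{k+1})$ followed by the exchange of $p_k$ and $p_{k+1}$.

In fact every $E_j$ commutes with every $F_k$. If $j\ne k-1,k$, neither move changes anything on which the other depends. For $j=k-1$ the commutation is \eqref{assoc} for the chain $u_{k-1}\subset u_{k-1}'\subset u_k'\subset u_k$, with $a=x_k/x_{k+1}$, $b=x_{k+1}/y_{k-1}$ and $c=y_{k-1}/y_k$. Relations \eqref{inv} give $F_k^2=E_k^2=1$.

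Next we check the braid relation for $F$. Put $a=x_1/x_2$, $b=x_2/x_3$, $c=x_3/y_2$, $e=x_3/y_1$. The weights of the transition $(u_1,u_2)\to(o,v)$ are
\begin{align*}
F_1F_2F_1:&\quad \sum_r K_{eb,a}(u_0,r,u_1)\,K_{c,ab}(r,v,u_2)\,K_{e,b}(u_0,o,r),\\
F_2F_1F_2:&\quad \sum_w K_{c,b}(u_1,w,u_2)\,K_{e,ab}(u_0,o,u_1)\,K_{bc,a}(o,v,w).
\end{align*}
By \eqref{assoc}, the two outer factors in the first line multiply to $K_{e,ab}(u_0,o,u_1)K_{b,a}(o,r,u_1)$. The two lines then agree by \eqref{square}.

For $E$ put $a=x_2/y_1$, $b=y_1/y_2$, $c=y_2/y_3$, $e=x_3/y_1$. The weights of $(u_1,u_2)\to(v,m)$ are
\begin{align*}
E_1E_2E_1:&\quad \sum_r K_{b,a}(u_1,r,u_2)\,K_{bc,e}(u_2,m,u_3)\,K_{c,ab}(r,v,m),\\
E_2E_1E_2:&\quad \sum_w K_{c,be}(u_2,w,u_3)\,K_{bc,a}(u_1,v,w)\,K_{b,e}(w,m,u_3).
\end{align*}
This time the outer factors in the second line multiply to $K_{bc,e}(u_2,m,u_3)K_{c,b}(u_2,w,m)$, and \eqref{square} applies again.

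Thus the $E_k$ and the $F_k$ generate two commuting actions of the symmetric group $S_L$. The products \eqref{factor} generate the diagonal action, and we have proved the following.

\begin{theorem}\label{T1}
For every finite $\OO$-module $M$ the matrices $R_k$ defined by \eqref{Rexplicit} and \eqref{abc} have row sums equal to $1$, factorize as in \eqref{factor}, and satisfy the Yang--Baxter equation
\begin{equation}\label{YBE}
R_k(p_1,p_2)\,R_{k+1}(p_1,p_3)\,R_k(p_2,p_3)=R_{k+1}(p_2,p_3)\,R_k(p_1,p_3)\,R_{k+1}(p_1,p_2),
\end{equation}
together with $R_k(p,p')R_k(p',p)=1$. These are identities of rational functions in all the parameters.
\end{theorem}

Since the poles of $R$ depend only on $abc$, the weights $\nu_k$ can be given any values. Call a chain \emph{admissible} if $(\nu_k)_{d(u_k/u_{k-1})}\neq0$ for all $k$. For $\nu_k=t^{I}$ this means that site $k$ carries a module with at most $I$ generators. For an admissible initial chain both sides of \eqref{square} can be specialized term by term. The left side contains the factor $(ab)_{d(m/v)}$ and the right side contains $(bc)_{d(v/o)}$. So the final chain is admissible for the exchanged weights, and Theorem \ref{T1} restricts to admissible chains.

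Let $D=d(M)$. The set
\begin{equation}
\mathcal W=\{1,t,t^2,\dots\}\cup(0,t^{D-1})
\end{equation}
is closed under multiplication, and $(x)_d\ge0$ for $x\in\mathcal W$ and $d\le D$. By \eqref{Rexplicit}, the $R$-matrix is a Markov matrix on admissible chains whenever $a,b,c\in\mathcal W$ and $abc<t^{D-1}$.

\section{Integer weights and special cases}

For integer weights the region of positivity is larger than \eqref{Rexplicit} suggests. Let the two sites have weights $t^I$ and $t^J$ with integers $I,J\ge1$, and parametrize
\begin{equation}\label{z}
a=zt^{I-1},\qquad b=t/z,\qquad c=zt^{J-1}.
\end{equation}
We set $o=0$ and assume $d(u)\le I$, $d(m/u)\le J$.

Let $V=\OO^I\oplus\OO^J$ and let $U$ be the first summand. Choose a surjection $\varphi:V\to m$ with $\varphi(U)=u$. Call a matrix over $\OO$ \emph{primitive} if its columns are independent modulo $\pi$. Take a random primitive matrix $\binom{Y}{X}$, with $Y$ of size $I\times J$ and $X$ of size $J\times J$, whose density with respect to the Haar measure is proportional to
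\begin{equation}\label{density}
(z/t)^{\val\det X},\qquad 0<z<1.
\end{equation}
The density is integrable, because the integral of \eqref{density} over all $X$ is $\prod_{i=1}^J(1-t^i)/(1-zt^{i-1})$. Let $U'\subset V$ be the span of the columns and put
\begin{equation}\label{Rtilde}
\widetilde R(u,v\,|\,0,m)=\mathrm{Prob}\bigl(\varphi(U')=v\bigr).
\end{equation}

This does not depend on $\varphi$. The law of $U'$ is invariant under the stabilizer of $U$ in $\GL(V)$, and this group is transitive on the allowed maps $\varphi$. Indeed, using $\GL_I$ we make two such maps agree on $U$, and using $\GL_J$ we make them agree modulo $u$. Their remaining difference takes values in $u=\varphi(U)$ and is removed by a unipotent element.

We show that $\widetilde R=R$, starting with the points $z=t^{k+1}$, $k\ge1$. The rows of a Haar distributed $N\times J$ matrix span a given sublattice $\Lambda\subset\OO^J$ of finite index with probability proportional to $[\OO^J:\Lambda]^{-N}$. The factor \eqref{density} equals $[\OO^J:\Lambda]^{-k}$, where $\Lambda$ is the row lattice of $X$. For the moment drop the condition of primitivity, and let $h$ be an independent uniform primitive $(J+k)\times J$ matrix. Then the row lattice of $hX$ is $\Lambda$, and it has the same law as for a Haar distributed $(J+k)\times J$ matrix. Both matrices have $\GL_{J+k}(\OO)$-invariant laws, and the orbits are labelled by the row lattices. So $hX$ is Haar distributed. Moreover, $\binom{Y}{X}$ is primitive exactly when $\binom{Y}{hX}$ is. Restoring the condition, we see that the columns of $\binom{Y}{hX}$ span a uniform summand of rank $J$ in $\OO^I\oplus\OO^{J+k}$.

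Extend $\varphi$ by zero to this larger module. We compute the law of the image of the summand in two ways: directly from \eqref{Radon}, and by conditioning on $h$ and on $m'=\varphi(U\oplus h\OO^J)$. The result is
\begin{equation}\label{rec}
\sum_{m'}K_{t^J,\,t^k}(u,m',m)\,\widetilde R(u,v\,|\,0,m')=K_{t^J,\,t^{I+k}}(0,v,m).
\end{equation}
The coefficient of $m'=m$ is nonzero, so \eqref{rec} determines $\widetilde R$ by induction on $|m/u|$. On the other hand, the right side of \eqref{square} gives
\[
R(u,v\,|\,0,m')=\sum_w K_{t^{J+k},\,t^{-k}}(u,w,m')\,K_{t^J,\,t^{I+k}}(0,v,w).
\]
By the first relation in \eqref{inv}, this also satisfies \eqref{rec}. No denominator vanishes here, since $d(m'/u)\le J$ and $d(w)\le I+J$. Hence $\widetilde R=R$ at $z=t^{k+1}$.

Finally, $\widetilde R$ is a ratio of two power series in $z$ which converge for $|z|<1$, and $R$ is rational in $z$. They agree on a sequence tending to $0$, so they agree identically.

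\begin{theorem}\label{T2}
For weights $t^I$, $t^J$ and $0<z<1$, the $R$-matrix on admissible chains is given by \eqref{Rtilde}. In particular it is a Markov matrix.
\end{theorem}

The simplest case is $I=J=1$, where each site carries a cyclic module. Then $U'$ is a point of the projective line over $\OO$. Let $j$ be the largest integer with $U'\equiv U$ modulo $\pi^j$. Given $j$ the point $U'$ is uniform, and
\begin{equation}\label{shell}
\mathrm{Prob}(j=0)=\frac{1-z}{1-tz},\qquad
\mathrm{Prob}(j)=\frac{(1-t)(1-z)z^j}{1-tz},\quad j\ge1 .
\end{equation}
If $M$ is the residue field, a site is either empty or full. The pair (empty, full) is exchanged with probability $(1-z)/(1-tz)$, and the pair (full, empty) with probability $t(1-z)/(1-tz)$. This is the stochastic six-vertex model.

As $z\to1$ we have $R=1+(1-z)H+O((1-z)^2)$ for any $M$. The Markov generator $H$ makes the move with $j=0$ at rate $1/(1-t)$ and each move with $j\ge1$ at rate $1$. The sum of $H$ over all bonds therefore defines an extension of the asymmetric simple exclusion process for every finite module.

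\section{Reductions and comparison with other results}

Let $M\to\overline M$ be a surjection and denote images by bars. Composing $\varphi$ in \eqref{Radon} with the surjection $m/o\to\overline m/\overline o$, and continuing in $a$ and $b$, we obtain
\begin{equation}\label{proj}
\sum_{u:\ \overline u=v}K_{b,a}(o,u,m)=K_{b,a}(\overline o,v,\overline m).
\end{equation}
So the image of a chain in $\overline M$ evolves by the $R$-matrix of $\overline M$, with the same parameters. In particular the models for $M/\pi M$, $M/\pi^2M,\dots$ form a tower of Markov projections. We now identify two kinds of quotients.

First let $\pi M=0$ and put $q^2=1/t$. Fix a flag $M=M^1\supset M^2\supset\dots\supset M^n=0$. It induces a flag on each subquotient $Z$. We define the colour content $\beta\in\Z_{\ge0}^{n-1}$ of $Z$ by $\beta_s=\dim Z^s/Z^{s+1}$. Contents add in exact sequences. By the row echelon form, the number of subspaces of $Z$ whose quotient has content $\gamma$ is
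\[
q^{2\sum_{l<s}(\beta_l-\gamma_l)\gamma_s}\prod_s{\beta_s\brack\gamma_s}_{q^2}.
\]
Summing $K_{b,a}$ over these subspaces gives
\begin{equation}
q^{2\sum_{l<s}(\beta_l-\gamma_l)\gamma_s}\;b^{|\gamma|}\,
\frac{(a;q^2)_{|\gamma|}\,(b;q^2)_{|\beta|-|\gamma|}}{(ab;q^2)_{|\beta|}}
\prod_s{\beta_s\brack\gamma_s}_{q^2}=\Phi_{q^2}(\gamma\,|\,\beta;a,ab),
\end{equation}
where $\Phi$ is the function of \cite{KMMO,BM} and $|\gamma|=\sum_s\gamma_s$.

Let $u/o$, $m/u$, $v/o$ and $m/v$ have contents $\mathbf i'$, $\mathbf j'$, $\mathbf j$ and $\mathbf i$ respectively. Set
\[
a=q^{J-I}\lambda^{-2},\qquad b=q^{-I-J}\lambda^{2},\qquad c=q^{I-J}\lambda^{-2}.
\]
After summation over all $v$ of the given content, the right side of \eqref{square} becomes
\begin{equation}
\sum_{\mathbf m+\mathbf n=\mathbf i+\mathbf j}
\Phi_{q^2}\Bigl(\mathbf m-\mathbf j\,\Big|\,\mathbf m;\frac{q^{J-I}}{\lambda^2},\frac{q^{-I-J}}{\lambda^2}\Bigr)\,
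\Phi_{q^2}\Bigl(\mathbf n\,\Big|\,\mathbf j';\frac{\lambda^2}{q^{I+J}},q^{-2J}\Bigr).
\end{equation}
This is exactly the factorized formula for the stochastic $R$-matrix $S_{I,J}(\lambda)$ of $U_q(\widehat{sl_n})$ in Section 7 of \cite{BM}. Thus the coloured vertex model is the first layer of our model.

Next let $M$ be cyclic. A submodule is then determined by its length. If $|m/o|=\beta$ and $|m/u|=\gamma$, the weight \eqref{K} equals $\Phi_0(\gamma\,|\,\beta;a,ab)$ with one colour. This is the chipping model of \cite{Pov} at $q=0$. So for $M=(\OO/\pi^N)^D$ one and the same $R$-matrix projects to $q$-Hahn systems with base $1/t$ and with base $0$.

The assumption on the ring cannot be dropped. Formula \eqref{K} makes sense over any finite commutative local ring with a residue field of order $1/t$. Suppose that its maximal ideal is not principal. Then the ring has a quotient $m$ of length $3$ whose radical is a two-dimensional vector space. Put $o=u=v=0$ in \eqref{square}, divide by $c^3$ and set $a=c=0$. The left side gives $1$, while the right side gives
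\[
(1-b)\bigl(1+(1+t^{-1})b+b^2\bigr)+b^3=1+t^{-1}b(1-b).
\]
For $u_0=u_1=0$ and $u_2=m$ these two sides are entries of $F_1F_2F_1$ and $F_2F_1F_2$. Since $F_kE_k$ reduces to $F_k$ when all the $y_k$ are equal, the Yang--Baxter equation fails over every such ring.

\section{Stochastic transfer matrices}

The weights depend only on quotients of neighbouring spins. The spins can therefore also be taken to be lattices in $\mathbb F^D$, where $\mathbb F$ is the field of fractions of $\OO$. This allows periodic boundary conditions.

Fix $g\in\GL_D(\mathbb F)$ and consider sequences of lattices $u_k\subset u_{k+1}$, $k\in\Z$, with $u_{k+L}=gu_k$. Fix weights with $\nu_{k+L}=\nu_k$ and define a parallel update by
\begin{equation}\label{T}
T_\mu(u,u')=\prod_{k=1}^L K_{\mu,\,\nu_k/\mu}(u_k,u_k',u_{k+1}).
\end{equation}
Each row has finitely many nonzero entries, and they add up to $1$. The entries are nonnegative if $\mu$ and all $\nu_k/\mu$ lie in $\mathcal W$ and $\nu_k<t^{D-1}$.

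Fix the initial and final states $u$ and $u''$. The corresponding entry of $T_\mu T_{\mu'}$ is $\mathrm{Tr}\,A_1\cdots A_L$, where
\[
A_k(r,m)=K_{\mu,\,\nu_k/\mu}(u_k,r,u_{k+1})\,K_{\mu',\,\nu_k/\mu'}(r,u_k'',m).
\]
The indices run over the finite sets $u_k\subset r\subset u_k''$ and $u_{k+1}\subset m\subset u_{k+1}''$. In the trace, the sets for $k=1$ and $k=L+1$ are identified by $g$. Let $\widetilde A_k$ be the same matrix with $\mu$ and $\mu'$ exchanged, and put $X_k(o,r)=K_{\mu',\,\mu/\mu'}(u_k,o,r)$.

Write $a=\nu_k/\mu$, $b=\mu/\mu'$, $c=\mu'$. Using \eqref{assoc} in the first line, we have
\begin{align*}
(X_kA_k)(o,m)&=K_{c,ab}(u_k,o,u_{k+1})\sum_r K_{b,a}(o,r,u_{k+1})\,K_{c,ab}(r,u_k'',m),\\
(\widetilde A_kX_{k+1})(o,m)&=K_{c,ab}(u_k,o,u_{k+1})\sum_w K_{bc,a}(o,u_k'',w)\,K_{c,b}(u_{k+1},w,m).
\end{align*}
These are equal by \eqref{square}. The matrix $X_k$ is triangular and is invertible for generic $\mu,\mu'$. So the products of the $A_k$ and of the $\widetilde A_k$ have the same trace.

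Now consider the measure
\begin{equation}\label{stat}
\Omega(u)=\prod_{k=1}^L(\nu_k)_{d(u_{k+1}/u_k)}.
\end{equation}
It cancels the denominators in \eqref{T}. For fixed $u'$ the sum of $\Omega(u)T_\mu(u,u')$ over $u$ splits into independent sums over $u_k'\subset u_{k+1}\subset u_{k+1}'$ of
\[
\mu^{|u_{k+1}/u_k'|}\,(\nu_k/\mu)_{d(u_{k+1}/u_k')}\,(\mu)_{d(u_{k+1}'/u_{k+1})}.
\]
By \eqref{dualsum} each of them equals $(\nu_k)_{d(u'_{k+1}/u'_k)}$. We arrive at the following result.

\begin{theorem}\label{T3}
The transfer matrices \eqref{T} commute, $T_\mu T_{\mu'}=T_{\mu'}T_\mu$, and the product measure \eqref{stat} is invariant under all of them.
\end{theorem}

\section{The Hall--Littlewood process}

In this section we solve the model with domain wall boundary conditions. Take $m$ empty lines with weights $t^{I_1},\dots,t^{I_m}$ and $n$ full lines with weights $t^{J_1},\dots,t^{J_n}$, where all $I_i,J_j$ are positive integers. The empty line $i$ crosses the full line $j$ with the spectral parameter $z=\eta_i\xi_j$, where $\eta_i,\xi_j>0$ and $\eta_i\xi_j<1$. Let
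\[
M_j=\OO^{J_1}\oplus\dots\oplus\OO^{J_j},\qquad 0=M_0\subset M_1\subset\dots\subset M_n=M.
\]

The faces of the lattice carry submodules $u(i,j)\subset M_j$, for $0\le i\le m$ and $0\le j\le n$. On the boundary we set $u(i,0)=0$ and $u(0,j)=M_j$. The other spins are sampled one by one. Given the chain
\begin{equation}\label{corner}
u(i,j-1)\subset u(i-1,j-1)\subset u(i-1,j),
\end{equation}
the $R$-matrix replaces its middle term by $u(i,j)$. We use the recipe \eqref{Rtilde}, which makes sense for finitely generated modules and commutes with taking quotients. So modulo every power $\pi^N$ this is the finite model of Theorem \ref{T1}.

We shall see that $M_j/u(i,j)$ is almost surely finite. Write it as $\bigoplus_s\OO/\pi^{\lambda_s}$ and call the partition $\lambda=\lambda(i,j)$ its type. The first $N$ columns of $\lambda(i,j)$ are determined by the image of $u(i,j)$ in $M/\pi^NM$. In particular the height function of the vertex model, which is the dimension of the image in $M/\pi M$, equals $J_1+\dots+J_j-\lambda_1'(i,j)$.

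\medskip
We first compute the weight of one crossing. Let $Z$ be a finitely generated module of rank $J$ whose torsion submodule $u$ has $d(u)\le I$. In \eqref{Rtilde} we have $\det X\ne0$ almost surely. Hence $v=\varphi(U')$ is free of rank $J$, has finite index in $Z$, and satisfies $v\cap u=0$.

Fix such a $v$ and choose $N$ with $\pi^NZ\subset\pi v$. By Nakayama's lemma, the event $\varphi(U')=v$ can be tested in $Z/\pi^NZ$. The images of $u$ and $v$ in this quotient still intersect trivially, and $u$, $Z/v$, $d(v)=J$ and $d(Z)=J+d(u)$ are unchanged. So Theorem \ref{T2} applies, and only the term $r=0$ survives in \eqref{Rexplicit}. With the parameters \eqref{z} we have $(abc)_{J+d(u)}=(t^Ic)_J\,(a)_{d(u)}$, and therefore
\begin{equation}\label{cross}
R(u,v\,|\,0,Z)=\frac{b^{|u|}\,c^{|Z/v|}}{\Pi}\;\frac{(t^I)_{d(Z/v)}}{(t^I)_{d(u)}},\qquad
\Pi=\prod_{s=0}^{J-1}\frac{1-zt^{I+s}}{1-zt^{s}}.
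\end{equation}
We write $\Pi_{ij}$ for this factor at the crossing of the lines $i$ and $j$.

\medskip
Consider a path of faces from $(m,0)$ to $(0,n)$, made of full steps $(i,j-1)\to(i,j)$ and empty steps $(i,j)\to(i-1,j)$. Along it the spins form an increasing chain. We give a weight to each step $u\subset u'$ of a chain whose members have finite index in the corresponding $M_j$. An empty step across the line $i$ has the weight
\begin{equation}\label{wempty}
\eta_i^{\,|u'/u|}\,(t^{I_i})_{d(u'/u)}.
\end{equation}
A full step across the line $j$ has weight zero unless $u'\cap M_{j-1}=u$, and then its weight is
\begin{equation}\label{wfull}
\bigl(\xi_jt^{J_j-1}\bigr)^{|M_j/u'|-|M_{j-1}/u|}\;t^{J_j|M_{j-1}/u|}.
\end{equation}
We claim that the probability of a chain is the product of these weights divided by $\prod\Pi_{ij}$. The latter product runs over the pairs $(i,j)$ such that the path crosses the full line $j$ before the empty line $i$.

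For the path along the boundary there is a single chain of nonzero weight, and its weight is $1$. Any other path is reached from it by flips of corners. Suppose the claim holds before the flip of \eqref{corner}. Denote this chain by $o\subset u\subset u'$ and the new spin by $v$, and drop the indices $i,j$.

The module $Z=u'/o$ has rank $J$ and torsion $u/o$, because $u=u'\cap M_{j-1}$. So \eqref{cross} applies, and the condition $v\cap u=o$ means that $v\cap M_{j-1}=o$. Each new chain comes from exactly one old chain, since $u$ is determined by $u'$. If the old chain has weight zero because $d(u/o)>I$, then so has the new one, because $u/o$ embeds in $u'/v$. Otherwise \eqref{wempty} and \eqref{wfull} give
\[
\frac{\text{new weight}}{\text{old weight}}
=\bigl(\xi\eta t^{J-1}\bigr)^{|u'/v|}\Bigl(\frac{t}{\xi\eta}\Bigr)^{|u/o|}
\frac{(t^I)_{d(u'/v)}}{(t^I)_{d(u/o)}}
=\Pi\cdot R(u,v\,|\,o,u').
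\]
This proves the claim.

\medskip
It remains to sum over the chains with given types. We use the notation of Appendix A and the sets of variables
\[
X_j=(\xi_j,\xi_jt,\dots,\xi_jt^{J_j-1}),\qquad Y_i=(\eta_i,\eta_it,\dots,\eta_it^{I_i-1}).
\]

Consider an empty step from a fixed $u$, where $M_j/u$ has type $\lambda$. The number of $u'$ such that $u'/u$ has type $\kappa$ and $M_j/u'$ has type $\mu$ is the Hall number $g^\lambda_{\mu\kappa}$. By \eqref{A3}, the total weight of the steps from $\lambda$ to $\mu$ is
\begin{equation}\label{down}
\sum_\kappa\eta^{|\kappa|}(t^I)_{\ell(\kappa)}\,g^\lambda_{\mu\kappa}=t^{\nn(\mu)-\nn(\lambda)}\,Q_{\lambda/\mu}(Y_i).
\end{equation}

Now consider a full step from a fixed $u$, where $M_{j-1}/u$ has type $\mu$. Let $G$ be a module of type $\lambda$. The modules $u'$ with $M_j/u'\cong G$ correspond to surjections $M_j\to G$ whose kernel meets $M_{j-1}$ in $u$, taken modulo $\Aut G$. Such a surjection consists of an embedding of $M_{j-1}/u$ in $G$ and a map $\OO^J\to G$ which covers the cokernel. There are $\mathsf a_\mu g^\lambda_{\mu\kappa}$ embeddings with a cokernel of type $\kappa$. By \eqref{count}, each of them can be completed in $t^{-J|\lambda|}(t^J)_{\ell(\kappa)}$ ways. Multiplying by \eqref{wfull} and using \eqref{A1} and \eqref{A3}, we get the total weight
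\begin{equation}\label{up}
\frac{\mathsf a_\mu}{\mathsf a_\lambda}\sum_\kappa(\xi/t)^{|\kappa|}(t^J)_{\ell(\kappa)}\,g^\lambda_{\mu\kappa}
=t^{\nn(\lambda)-\nn(\mu)}\,P_{\lambda/\mu}(X_j).
\end{equation}

Both totals depend only on the types, so the sum over chains can be done step by step. The path begins and ends with the empty partition, and hence the powers of $t$ in \eqref{down} and \eqref{up} cancel.

\begin{theorem}\label{T4}
Along every path from $(m,0)$ to $(0,n)$, the partitions $\lambda(i,j)$ form the Hall--Littlewood process. Their joint probability is
\begin{equation}\label{HL}
\frac1{\prod\Pi_{ij}}\;
\prod_{\text{full steps}}P_{\lambda(i,j)/\lambda(i,j-1)}(X_j)
\prod_{\text{empty steps}}Q_{\lambda(i,j)/\lambda(i-1,j)}(Y_i),
\end{equation}
where $\prod\Pi_{ij}$ runs over the pairs such that the path crosses the full line $j$ before the empty line $i$.
\end{theorem}

Take all $I_i=J_j=1$ and reduce modulo $\pi$. By \eqref{shell} we recover, for our values of $t$, the theorem of \cite{BBW} on the first columns. Reducing modulo $\pi^N$ instead, we find that the first $N$ columns are described by a solution of the Yang--Baxter equation with finitely many states. This is the interpretation asked for in \cite{BBW}.

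The same case has a simple formulation in terms of matrices. Start with the unit matrix of size $m+n$, and assign the empty lines to the first $m$ columns. At each crossing multiply the two corresponding columns on the right by an independent matrix $g\in\GL_2(\OO)$, with density proportional to $(\eta_i\xi_j/t)^{\val g_{21}}$. Let $\varphi$ be the projection on the last $n$ coordinates. Then $u(m,n)$ is spanned by the columns of the lower left $n\times n$ block of the product. By \eqref{HL}, the cokernel of this block has type $\lambda$ with probability
\begin{equation}
P_\lambda(\xi_1,\dots,\xi_n)\,Q_\lambda(\eta_1,\dots,\eta_m)\prod_{i,j}\frac{1-\eta_i\xi_j}{1-t\eta_i\xi_j}.
\end{equation}
For the Haar distributed matrices of \cite{VP} the variables are powers of $t$. Here they are arbitrary positive numbers subject to $\eta_i\xi_j<1$.

\section{Conclusion}

We have attached a factorized stochastic $R$-matrix to every finite module over a discrete valuation ring. The $R$-matrix of \cite{KMMO,BM} corresponds to modules killed by $\pi$. Each further power of $\pi$ adds a layer to the model and a column to the Hall--Littlewood process. The Yang--Baxter equation and the commutativity of the transfer matrices both follow from \eqref{square}, which expresses the fact that a square matrix and its transpose have the same Smith normal form.

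Two limitations should be stated. The parameter $t$ is the inverse of a prime power. For vector spaces the colour contents give a Markov chain whose weights are rational in $t$, and this restriction disappears. We do not have such a reduction for a general module. Also, the symmetry of the model is extended from $\GL_D$ over a finite field to $\GL_D$ over a local field, and so it remains of type $A$. The question of \cite{BM} about the other simple Lie algebras is not settled here.

It would be interesting to diagonalize the transfer matrices \eqref{T}, and to find solutions of the reflection equation from modules with a symmetric or alternating pairing.

\appendix
\section{Hall--Littlewood functions}

We follow Chapters II and III of \cite{Mac}. For a partition $\lambda$ let $\ell(\lambda)$ be the number of parts, $m_i$ the multiplicity of $i$, and
\[
\nn(\lambda)=\sum_i(i-1)\lambda_i,\qquad \mathsf b_\lambda=\prod_{i\geq1}(t;t)_{m_i}.
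\]
A module of type $\lambda$ has length $|\lambda|$ and $\ell(\lambda)$ generators. Let $\mathsf a_\lambda$ be the order of its automorphism group. Let $g^\lambda_{\mu\kappa}=g^\lambda_{\kappa\mu}$ be the number of its submodules of type $\kappa$ with quotient of type $\mu$.

The Hall--Littlewood functions $P_\lambda$ and $Q_\lambda=\mathsf b_\lambda P_\lambda$ with parameter $t$ have structure constants defined by $P_\mu P_\kappa=\sum_\lambda f^\lambda_{\mu\kappa}P_\lambda$. By II.1, III.3 and III.5 of \cite{Mac},
\begin{equation}\label{A1}
\begin{gathered}
\mathsf a_\lambda=t^{-|\lambda|-2\nn(\lambda)}\,\mathsf b_\lambda,\qquad
g^\lambda_{\mu\kappa}=t^{\nn(\mu)+\nn(\kappa)-\nn(\lambda)}f^\lambda_{\mu\kappa},\\
Q_{\lambda/\mu}=\sum_\kappa f^\lambda_{\mu\kappa}\,Q_\kappa,\qquad
P_{\lambda/\mu}=\frac{\mathsf b_\mu}{\mathsf b_\lambda}\,Q_{\lambda/\mu}.
\end{gathered}
\end{equation}
The principal specialization (III.2, Example 1 of \cite{Mac}) is
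\begin{equation}\label{A2}
Q_\kappa(y,yt,\dots,yt^{N-1})=y^{|\kappa|}\,t^{\nn(\kappa)}\,(t^N)_{\ell(\kappa)}.
\end{equation}
Combining \eqref{A1} and \eqref{A2} gives
\begin{equation}\label{A3}
\sum_\kappa y^{|\kappa|}\,(t^N)_{\ell(\kappa)}\,g^\lambda_{\mu\kappa}
=t^{\nn(\mu)-\nn(\lambda)}\,Q_{\lambda/\mu}(y,yt,\dots,yt^{N-1}).
\end{equation}

\end{document}
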